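\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\calj}{{\cal J}}

\begin{document}

\begin{center}
{\Large\bf Limits on the interactions that can unitarize a black hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A black hole that is a quantum subsystem can evaporate unitarily only if new interactions carry entanglement out of it. Couplings of its state to the stress tensor, transferring about one qubit per light crossing time, have been proposed for this purpose. This note derives lower bounds on entanglement growth that hold for interactions of any strength. In a heat bath, unitarity requires every outgoing mode to be fully entangled with the past, and the transmission amplitude from the horizon to vanish at every frequency. For conformal matter with central charge $c>1$, stress tensor couplings outside the horizon at best replace $c$ by $c-1$ in Hawking's growth rate. In free evaporation they lower the entanglement by at most a fraction $\sqrt{c/(c-1)}-1$ of the lost Bekenstein-Hawking entropy, which excludes the Page curve for $c>4/3$. These two bounds are sharp. In four dimensions such couplings also fail for a massless scalar, if the current they induce has bounded mean square.
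\end{abstract}

Whether black hole (BH) evolution can be unitary while the horizon stays smooth is a basic test for quantum gravity. Giddings has argued that if a BH is a subsystem and eventually disappears, unitarity forces interactions that remove its entanglement \cite{Clues,BHthm}. He proposed that they are soft and universal, of the form
\begin{equation}\label{dH}
\Delta H=\int dV_3\,H^{\mu\nu}(x)\,T_{\mu\nu}(x),
\end{equation}
with $H^{\mu\nu}$ acting on the BH state. Their size is set by asking for about one qubit per light crossing time $R$ \cite{Mod,NVU,GiRo}. This note replaces that benchmark by an exact requirement. It then shows, in two settings, that stronger couplings of the form \eqref{dH} cannot meet it either.

{\bf Earlier constraints.} Mathur showed that small corrections to Hawking's pairs \cite{Haw} do not stop the growth of entanglement \cite{Mathur}. Mining arguments also constrain large corrections \cite{AMPS}. The closest earlier work is \S3 of \cite{AMPSS}, which examines two classes of models. In one, Hawking modes are swapped with internal modes. In the other, the Hawking emission is retained and an extra flux carries the information. That flux needs free energy, which thermal modes cannot supply, so the second class fails in equilibrium \cite{Marolf}. I take the use of a bath from these works; see also \cite{AMM}.

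The coupling \eqref{dH} is in neither class, since it modulates the Hawking modes themselves at order one. It has also been suggested that the number of BH states is below $e^{S_{BH}}$ \cite{Stat}, which would relax thermodynamic objections. The bounds below allow large changes to the Hawking modes and assume no density of states. Theorem 1 is assembled from standard entropy identities. Theorems 2--4 are, to my knowledge, new.

{\bf Entropy balance for a BH subsystem.} Enclose the BH and all new interactions in a sphere, and call the inside $A$. Divide time into windows of length $L\gg R$. In each window, expand the radiation crossing the sphere in box-normalized modes with frequency spacing $2\pi/L$, keeping any finite number of species and partial waves. The incoming modes $B$ and the outgoing modes $O$ have the same hamiltonian $H$, with vacuum energy zero and Gibbs state $\gamma=e^{-\beta H}/Z(\beta)$. I assume:
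\begin{enumerate}
\item In each window the horizon supplies new outgoing modes $b$ and interior partners $\tilde b$. They start in Hawking's pure state, in which $b$ is thermal at inverse temperature $\beta_H$.
\item The evolution is an isometry $U:ABb\tilde b\to A'O$.
\item The mass changes by $\Delta M=\langle H\rangle_B-\langle H\rangle_O$.
\end{enumerate}
The state of $A$ is arbitrary, and $B$ is prepared independently. Let $P$, the ``past,'' purify $AB$. It consists of the earlier radiation and whatever else is entangled with the BH or the incoming modes. The final state $\Psi$ of $OA'P$ is then pure. Entropies and energies are taken to be finite. As in the usual qubit models, effects at the edges of windows are neglected, and the theorems are statements about this description.

Write $D$ for relative entropy and $\Delta S=S(A')-S(A)$. For every $\beta>0$,
\begin{equation}\label{bal}
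\Delta S=\beta\,\Delta M-F+\sigma,\qquad
F=D(\rho_B\|\gamma),\qquad
\sigma=D(\rho_{OA'}\|\gamma\otimes\rho_{A'}).
\end{equation}
To check this, expand both relative entropies and use $S(OA')=S(P)=S(A)+S(B)$. This is the entropy production identity of \cite{ELV,RW}, applied to an isometry. Vacuum input has $F=\log Z$, and a bath at inverse temperature $\beta$ has $F=0$.

Suppose a BH left in vacuum disappears within $\cal N$ windows. Summing \eqref{bal} with $\sigma\ge0$ gives $S(A)\le\beta M+{\cal N}\log Z$. So if the lifetime is bounded at bounded mass, the entropy has an upper bound $S_{\max}$ there. Now place a BH of initial mass $M_0$ in a bath that keeps its mass bounded. This is possible for thermodynamically stable BHs, such as large ones in anti de Sitter space. Summing \eqref{bal} again gives
\begin{equation}\label{crit}
\sum_{\rm windows}\sigma\le S_{\max}+\beta M_0 .
\end{equation}
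Any positive lower bound on $\sigma$ that is uniform over windows therefore contradicts unitary disappearance. The rest of this note derives such bounds.

{\bf What must be transferred?} Consider a decomposition ${\cal H}_O=\bigoplus_\alpha V_\alpha\otimes X_\alpha$ in which $H$ is, on each block, a sum of terms acting on the two factors. Then $\gamma=\bigoplus_\alpha w_\alpha\,\gamma_V^\alpha\otimes\gamma_X^\alpha$, with weights $w_\alpha$. Let $p_\alpha$ be the probability of block $\alpha$ in $\Psi$, and let $S(p)$ be its Shannon entropy. A label $\alpha$ on a state or entropy refers to the normalized projection of $\Psi$ onto that block. Define $I(\alpha:P)=S(P)-\sum_\alpha p_\alpha S(P)_\alpha$.

\medskip\noindent{\bf Theorem 1.} {\it For any evolution $U$,
\begin{align}\label{dec}
\sigma={}&\big[S(p)-I(\alpha:P)\big]+D(p\|w)
+\sum_\alpha p_\alpha\big[2S(X)_\alpha-I(X:P)_\alpha\big]\nonumber\\
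&+\sum_\alpha p_\alpha D(\rho_X^\alpha\|\gamma_X^\alpha)
+\sum_\alpha p_\alpha D(\rho^\alpha_{VA'}\|\gamma_V^\alpha\otimes\rho_{A'}),
\end{align}
and each of the five terms is nonnegative.}

\medskip\noindent{\it Proof.} Put $\rho=\rho_{OA'}$ and $\tau=\gamma\otimes\rho_{A'}$, and let $\bar\rho$ be the block-diagonal part of $\rho$. Since $\tau$ is block diagonal,
\[
\sigma=S(\bar\rho)-S(\rho)+D(\bar\rho\|\tau).
\]
Purity gives $S(\rho)=S(P)$ and $S(\bar\rho)=S(p)+\sum p_\alpha S(P)_\alpha$. Their difference is the first term of \eqref{dec}, as in \cite{Coles}. Next,
\[
D(\bar\rho\|\tau)=D(p\|w)+\sum_\alpha p_\alpha D(\rho^\alpha_{XVA'}\|\gamma_X^\alpha\otimes\gamma_V^\alpha\otimes\rho_{A'}).
\]
Each relative entropy in the sum equals $I(X:VA')_\alpha$ plus the relative entropies of the marginals on $X$ and on $VA'$. The projected state is pure, so $I(X:VA')_\alpha=2S(X)_\alpha-I(X:P)_\alpha$. Every term is thus a relative entropy or a mutual information; the first is $D(\rho\|\bar\rho)$. $\square$

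\medskip
Take a single block, with $X$ any set of outgoing modes. Then
\begin{equation}
\sigma\ge 2S(X)-I(X:P)+D(\rho_X\|\gamma_X).
\end{equation}
By \eqref{crit}, $X$ must approach the thermal state, and $I(X:P)$ must approach its maximum $2S(X)$. This holds for every mode, and faster transfer in some modes cannot make up for a deficit in others. A total rate of one qubit per time $R$ is therefore not a sufficient condition.

{\bf Universal couplings?} Let one radiation channel be a unitary chiral conformal field theory (CFT) with central charge $c>1$ and $L_0$ spectrum in $\frac12\mathbb Z_{\ge0}$. Assume the Cardy behavior \cite{Cardy}
\[
\log Z_c(\beta)=\frac{\pi cL}{12\beta}+o(L).
\]
An example is $2c$ free Majorana fermions. The modes of one window form the CFT on a circle of length $L$. Their Hilbert space is $\bigoplus_h V_h\otimes X_h$, where $V_h$ is an irreducible Virasoro module and $X_h$ is the space of primaries of weight $h$, of dimension $m_h$.

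Suppose the BH couples to these modes through \eqref{dH}, with support outside the horizon, and that the coupling lets all outgoing rays through rather than forming a new horizon. The free hamiltonian and the outgoing stress tensor are linear in Virasoro generators. They act only on the $V_h$, whatever BH operators multiply them. Hence
\begin{equation}\label{comm}
U\ \hbox{commutes with every operator}\ \textstyle\bigoplus_h 1\otimes x_h ,
\end{equation}
where $x_h$ acts on $X_h$, and the CFT modes in $b$ and in $O$ are identified. Only \eqref{comm} is used below. The BH may do anything to the partners and to all other channels.

\medskip\noindent{\bf Theorem 2.} {\it If \eqref{comm} holds, then for every $\beta>0$,
\begin{equation}\label{vir}
\sigma\ge(c-1)\,\frac{\pi L}{12\beta}\Big(1+\frac{\beta}{\beta_H}\Big)^2-o(L).
\end{equation}
The error depends only on the CFT, $\beta$ and $\beta_H$. Some evolution obeying \eqref{comm}, with some BH state, attains the bound up to $o(L)$.}

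\medskip\noindent{\it Proof.} Apply Theorem 1 with $\alpha=h$, including all other channels in $V_h$. By \eqref{comm}, the joint state of $h$, $X_h$ and $P$ is unchanged by $U$. So $h$ and $X_h$ are uncorrelated with $P$, and $X_h$ is maximally mixed.

Let $\epsilon_h=2\pi h/L$, and let $z_h(\beta)$ be the partition function of the descendants, with energy measured from $\epsilon_h$. The other channels cancel from the weights, which are
\[
w_h=m_h\,e^{-\beta\epsilon_h}\frac{z_h(\beta)}{Z_c(\beta)},\qquad
p_h=m_h\,e^{-\beta_H\epsilon_h}\frac{z_h(\beta_H)}{Z_c(\beta_H)} .
\]
Dropping the last term of \eqref{dec} leaves $\sigma\ge\sum_hp_h(2\log m_h-\log w_h)$. Substitute $w_h$, and eliminate the remaining $\log m_h$ using $p_h$:
\begin{equation}\label{virexact}
\sigma\ge\sum_hp_h\Big[(\beta+\beta_H)\epsilon_h+\log\frac{Z_c(\beta)}{z_h(\beta)}+\log\frac{Z_c(\beta_H)}{z_h(\beta_H)}\Big]-S(p).
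\end{equation}

For $c>1$ the Virasoro characters give \cite{KR}
\[
z_h(\beta)=\prod_{k\ge k_0}\big(1-e^{-2\pi k\beta/L}\big)^{-1},
\]
with $k_0=1$ for $h>0$ and $k_0=2$ for $h=0$. The functions $-\log(1-e^{-y})$ and $y/(e^y-1)$ are decreasing, and each has integral $\pi^2/6$ over $y>0$. Bounding sums by integrals gives
\[
\log z_h\le\frac{\pi L}{12\beta},\qquad -\partial_\beta\log z_h\le\frac{\pi L}{12\beta^2},
\]
and both are equalities up to $o(L)$. Since $\log Z_c$ is convex, its asymptotic form can be differentiated, so the mean total energy in Hawking's state is $\pi cL/12\beta_H^2+o(L)$. Subtracting the energy in descendants,
\[
\sum_hp_h\epsilon_h=(c-1)\frac{\pi L}{12\beta_H^2}+o(L).
\]
Also $S(p)=O(\log L)$, because $2h$ is a nonnegative integer with mean $O(L^2)$. The right side of \eqref{virexact} is therefore
\[
(c-1)\frac{\pi L}{12}\Big[\frac{\beta+\beta_H}{\beta_H^2}+\frac1\beta+\frac1{\beta_H}\Big]+o(L),
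\]
which is \eqref{vir}.

For sharpness, give the BH two registers, one isomorphic to $V_0$ and one to $V_{h>0}$. Put each in its Gibbs state at $\beta$, purified by $P$. Let $U$ swap $V_h$ with the matching register. This conserves energy and obeys \eqref{comm}. It gives $\rho^h_{VA'}=\gamma_V^h\otimes\rho^h_{A'}$, so the dropped term is $\sum p_hD(\rho^h_{A'}\|\rho_{A'})\le S(p)$. $\square$

\medskip
In a bath, \eqref{vir} violates \eqref{crit} at every temperature. At $\beta=\beta_H$ the entanglement grows at a rate of at least $(c-1)\pi/3\beta_H$, compared with $c\pi/3\beta_H$ for Hawking's evolution. The descendants carry one unit of central charge, and \eqref{dH} cannot reach the rest. The example studied in \cite{Mod} is a single scalar, with $c=1$, for which there is no such obstruction.

The failure does not require a bath. Let a two-dimensional BH evaporate into vacuum, with the CFT as its only channel. Then $F=\pi cL/12\beta+o(L)$, and $\beta$ is a free parameter. Choose $\beta=x\beta_H$ with $(c-1)(1+x)^2=c$, so that \eqref{vir} cancels $F$. Using $\Delta S_{BH}=\beta_H\Delta M$ in \eqref{bal},
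\begin{equation}\label{page}
\Delta S\ge x\,\Delta S_{BH}-o(L),\qquad x=\sqrt{\frac c{c-1}}-1 .
\end{equation}
The swap above saturates this bound too. Here $\Delta S_{BH}$ is negative and at least of order $L$ in size, since the primaries carry energy away. The falling branch of the Page curve \cite{Page} needs $\Delta S=\Delta S_{BH}$. This is impossible when $x<1$, that is, when $c>4/3$, however much extra flux is emitted. For $c=2$ one has $x\approx0.41$, and for large $c$, $x\approx1/2c$. A smaller number of BH states could accommodate \eqref{page}, but not the growth in a bath.

Theorem 2 also bears on four dimensions. Thread a BH with a cosmic string, as in mining experiments \cite{LM,FF}, and let the string carry a decoupled internal CFT with $c>1$. The coupling \eqref{dH} acts on that CFT only through its worldsheet stress tensor. Then \eqref{crit} fails, whatever happens in the bulk channels.

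Ref.~\cite{Clues} asks whether the dynamics behind replica wormholes might induce \eqref{dH}. Replica calculations find that the entropy saturates for two-dimensional BHs in a bath at large $c$ \cite{Rep}. No evolution obeying \eqref{comm} reproduces that result.

{\bf Opacity of the atmosphere.} For general interactions, $\sigma$ can be bounded in terms of a scattering amplitude. Let $a_j$ be free bosonic outgoing modes of frequency $\omega_j$. Let $b_k$ be the bosonic horizon modes, with Hawking occupations $n_k$. In the Heisenberg picture define
\begin{equation}\label{tdef}
t_{jk}=\langle b_k^\dagger a_j\rangle/n_k .
\end{equation}
Semiclassically $t_{jk}=t_0\,\delta_{jk}$, where $|t_0|^2$ is the greybody factor. Call the partners {\it spectators} if $U$ simply adds $\tilde b$ to $A'$ without acting on it. This describes a BH that does not return a partner's information within the same window.

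\medskip\noindent{\bf Theorem 3.} {\it (i) If the partners are spectators, then $\sigma\ge I(O:\tilde b)$ and
\begin{equation}\label{opa}
\sigma\ge\beta\sum_{j,k}\omega_j\,n_k\,|t_{jk}|^2 .
\end{equation}
(ii) For any $U$, any mode $j$ and any integer $K\ge1$, with $y=\beta\omega_j$,
\begin{equation}\label{opb}
\sum_kn_k|t_{jk}|^2\le4\Big(K+\frac4y\Big)\sigma+\frac{32}{y}\,e^{-y(K-1/2)} .
\end{equation}}

\noindent{\it Proof.} (i) Tracing out the rest of $A'$ gives
\[
\sigma\ge D(\rho_{O\tilde b}\|\gamma\otimes\rho_{\tilde b})\ge I(O:\tilde b).
\]
Now measure $\tilde b$ in the coherent state basis. This leaves $b$ in a coherent state $|z\rangle$, where the $z_k$ are independent centered complex Gaussians with $\mathbb E|z_k|^2=n_k$. Monotonicity of relative entropy gives $\sigma\ge\mathbb E\,D(\rho_O^z\|\gamma)$.

Let $\mu_j(z)$ be the mean of $a_j$ in $\rho_O^z$. Displacing these means to zero preserves the entropy and lowers the energy by $\sum\omega_j|\mu_j|^2$. Hence $D(\rho_O^z\|\gamma)\ge\beta\sum\omega_j|\mu_j|^2$. Since $\langle z|b_k^\dagger=\bar z_k\langle z|$, we have $\mathbb E[\bar z_k\mu_j]=n_kt_{jk}$. Bessel's inequality then gives $\mathbb E|\mu_j|^2\ge\sum_kn_k|t_{jk}|^2$.

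(ii) Write $a=a_j$ and $N=a^\dagger a$. Keep $\rho$ and $\tau$ as in Theorem 1, and let $\Pi$ project onto the support of $\rho$. Let $\Psi_k$ be the final state obtained by applying $b_k/\sqrt{n_k}$ before the evolution. By assumption 1 and $\langle b_k\rangle=0$, the $\Psi_k$ are orthonormal, and orthogonal to $Y\Psi$ for every operator $Y$ on $P$. The vectors $Y\Psi$ span the range of $\Pi\otimes1_P$. Since $\langle\Psi_k|a\Psi\rangle=\sqrt{n_k}\,t_{jk}$,
\[
\sum_kn_k|t_{jk}|^2\le\|(1-\Pi)a\Psi\|^2=\|(1-\Pi)a\sqrt\rho\,\|_2^2 ,
\]
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Put $\xi=\sqrt\rho-\sqrt\tau$. Using $a\sqrt\tau=e^{-y/2}\sqrt\tau\,a$ and $(1-\Pi)\sqrt\rho=0$,
\[
(1-\Pi)a\sqrt\rho=(1-\Pi)\big(a\xi-e^{-y/2}\xi a\big).
\]
The squared norm of this is at most $4\tr[(N+1)\xi^2]$. We have $\xi^2\le2(\rho+\tau)$. The inequality $D(\rho\|\tau)\ge-2\log\tr\sqrt\rho\sqrt\tau$ \cite{CL} also gives $\tr\xi^2\le\sigma$. With $f=\max(N+1-K,0)$, it follows that
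\[
\tr[(N+1)\xi^2]\le K\sigma+2\langle f\rangle_\rho+2\langle f\rangle_\gamma .
\]
Summing a geometric series gives $\langle e^{yf/2}\rangle_\gamma=1+\delta$, where $\delta=e^{-y(K-1/2)}$. The Gibbs variational principle then gives $\langle f\rangle_\rho\le2(\sigma+\delta)/y$, and Jensen's inequality gives $\langle f\rangle_\gamma\le2\delta/y$. Together these yield \eqref{opb}. $\square$

\medskip
Unitarity requires $\sigma\to0$, by \eqref{crit}. Taking $K$ large in \eqref{opb} shows that every $t_{jk}$ must then tend to zero. In particular, an interaction that leaves the transmission unchanged in any one band fails, however small the nonzero greybody factor is there.

With spectator partners, $t_{jk}$ has a direct meaning. Shifting the Gaussian in part (i) by $z_k\to z_k+\zeta$ changes $\langle a_j\rangle$ by a term $t_{jk}\zeta$. So $t_{jk}$ is the amplitude for a weak classical wave, sent outward from the horizon, to escape. The right side of \eqref{opa} is $\beta L$ times the Hawking power that is still transmitted coherently. Scrambling the phase of the wave does not suffice. The state $\rho_{O\tilde b}$ determines the quantum channel from $b$ to $O$, and $I(O:\tilde b)$ vanishes only if that channel carries no signal at all.

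{\bf Interaction strengths in four dimensions.} It remains to ask whether \eqref{dH} can make $t$ vanish in the absence of strings. Take a static, spherically symmetric BH with a nondegenerate horizon of radius $R$. Let $\phi$ be a massless, minimally coupled scalar, the test field of \cite{Mod,NVU}. Assume that its semiclassical s-wave amplitude $t_0(\omega)$ is continuous and nonzero for $\omega>0$, as it is for Schwarzschild.

Let the exterior interactions be supported in a shell $R<r_1\le r\le r_2$. Since \eqref{dH} contains only derivatives of $\phi$, the Heisenberg equation has the form
\begin{equation}\label{eom}
\Box\phi=\nabla_\mu j^\mu ,
\end{equation}
with $j^\mu$ linear in $H^{\mu\nu}$ and in first derivatives of the field. Define the mean square Fourier components
\[
\calj_k^2=\int_{\rm shell}dV\sum_\mu\Big\|\frac1L\int_0^Ldt\,e^{i\omega_kt}\,j^\mu\Psi\Big\|^2 ,
\]
and assume that
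\begin{equation}\label{Jb}
\sum_{0<\omega_k\le1/\beta_H}\calj_k^2\le\calj^2 ,
\end{equation}
with $\calj$ independent of $L$ and of the window. By Parseval's identity this holds whenever the time-averaged mean square of $j^\mu$ is bounded. For example, it holds in a cutoff theory with bounded $H^{\mu\nu}$ if the energy of $\phi$ in the shell stays bounded. The constant $\calj$ may be arbitrarily large.

\medskip\noindent{\bf Theorem 4.} {\it Under \eqref{eom} and \eqref{Jb}, there is a constant $\kappa>0$ such that $\sigma\ge\kappa$ in every window, for all sufficiently large $L$. If the partners are spectators, then $\sigma\ge\kappa L/\beta_H$.}

\medskip\noindent{\it Proof.} Let $u_k$ be the free s-wave solution that at late times is the mode $a_k$. Green's identity applied to \eqref{eom} gives, up to the overall phase of $\delta a_k$,
\[
a_k=r_0\,a_k^{\rm in}+t_0\,b_k+\delta a_k,\qquad
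\delta a_k=\int d^4x\sqrt{-g}\;j^\mu\partial_\mu\bar u_k ,
\]
where $r_0$ is the semiclassical reflection amplitude. No part of $u_k$ crosses the future horizon. So, with $\omega=\omega_k$ and $r_*$ the tortoise coordinate,
\[
u_k=\frac{\bar t_0\,e^{-i\omega t}\psi_\omega(r)}{R\sqrt{8\pi\omega L}},\qquad
\partial_{r_*}(r^2\partial_{r_*}\psi_\omega)=-\omega^2r^2\psi_\omega ,
\]
where $\psi_\omega\to e^{i\omega r_*}$ at the horizon.

The function $r\psi_\omega/R$ is the Jost solution of a potential that decays exponentially as $r_*\to-\infty$. It is therefore analytic in $\omega$ near zero, and $\psi_0=1$. Thus $\psi_\omega=1+O(\omega)$ and $\partial_r\psi_\omega=O(\omega)$, uniformly in the shell. For $\omega\le1/\beta_H$ this gives
\[
|\partial_\mu u_k|\le C_1|t_0|\sqrt{\omega/L}.
\]
The constants $C_i$ depend only on the geometry and the shell. By the Cauchy-Schwarz inequality, $\|\delta a_k\Psi\|^2\le C_2|t_0|^2\omega_kL\,\calj_k^2$.

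From \eqref{tdef}, $t_{kk}-t_0=\langle b_k^\dagger\delta a_k\rangle/n_k$. In this frequency range $n_k\ge1/(2\beta_H\omega_k)$, so
\[
\Big|\frac{t_{kk}}{t_0}-1\Big|^2\le\frac{\|\delta a_k\Psi\|^2}{|t_0|^2n_k}\le C_3\,\omega_k^2L\,\calj_k^2 .
\]
Consider a band $[\omega_*,2\omega_*]$ with $2\omega_*\le1/\beta_H$. For $L\ge4\pi/\omega_*$ it contains at least $\omega_*L/4\pi$ modes. By \eqref{Jb}, the average of $|t_{kk}/t_0-1|^2$ over the band is at most $16\pi C_3\,\omega_*\calj^2$. Choose $\omega_*$, independently of $L$, to make this at most $1/8$. Then at least half of the modes in the band have $|t_{kk}|\ge|t_0|/2$.

For these modes $n_k|t_{kk}|^2\ge v$, where $v>0$ is the minimum of $n|t_0|^2/4$ over the band. Choose $K$ so that the last term of \eqref{opb} is at most $v/2$ throughout the band. Then
\[
\sigma\ge\frac{v}{8\,(K+4/\beta\omega_*)} .
\]
With spectator partners, \eqref{opa} gives $\sigma\ge\beta v\,\omega_*^2L/8\pi$. Taking $\kappa$ small enough covers both cases. $\square$

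\medskip
The mechanism is the one behind the universality of low-energy scalar absorption \cite{DGM}. A constant field solves the wave equation in every metric, including an operator-valued one. Stronger couplings can push the surviving transmission to lower frequency, but they cannot remove it. For any such BH that can be held in a bath, \eqref{crit} is violated.

{\bf Observational probes, and what remains open.} In the weak scenario of \cite{Clues,NVU}, absorption changes at wavelengths near $R$, while short-wavelength light passes almost undisturbed. With spectator partners, Theorem 3 shows that this cannot describe a unitary BH in equilibrium. The interaction region must block outgoing signals from beneath it at every wavelength. If the same interactions are active for astrophysical BHs and lie a distance of order $R$ from the horizon, they hide any emission from smaller radii.

The bounds do not force a change in the reflection of incoming waves. Consider a complete swap of the horizon modes with thermal internal modes, as in \cite{AMPSS,OP}, placed behind the potential barrier. It leaves reflection unchanged, and it has $\sigma=0$ in a bath at $\beta_H$. The necessary conditions found here can thus be met within a window, although the mining objection to swaps \cite{AMPSS} still applies.

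Some cases are not settled. For photons and gravitons without strings, I have obtained the necessary condition of Theorem 3, but no proof that \eqref{dH} violates it. Theorems 2 and 4 do not cover metric couplings that move modes across the horizon itself. For asymptotically flat Schwarzschild the bounds on $\sigma$ hold, but the contradiction with \eqref{crit} requires its unstable equilibrium to be stabilized. Among the bounds, those proportional to $L$ are the ones insensitive to how windows are joined. The rate conjecture of \cite{NVU,GiRo} is neither used nor decided here. Finally, a theory in which the BH is not a subsystem, or in which the horizon does not supply Hawking's pairs, lies outside the assumptions.

\end{document}
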